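\documentclass[a4paper,11pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\dot{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
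\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\Lt}{L^{\mathrm{t}}}
\newcommand{\Lx}{L^{\mathrm{x}}}

\title{\bf Necessary and sufficient conditions for H\"older continuity of the
nonlinear stochastic heat equation with rough initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5.3in}
\footnotesize\textbf{Abstract:}
We consider the stochastic heat equation on the line, with a Lipschitz
coefficient $\rho$ and space-time white noise. The initial condition $\mu$ is a
signed measure or, more generally, the derivative of a locally square-integrable
function. For every pair of exponents, we determine exactly when the stochastic
part $I$ of the solution $u$ is H\"older continuous up to $t=0$. If $\rho$ grows
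linearly and $0<\beta<\frac12$, then $I$ has exponents $\beta/2$ in time and
$\beta$ in space if and only if the series
$\sum_Q\exp(-c|Q|^{1+2\beta}/\mu(Q)^2)$ over dyadic intervals converges locally
for some $c$. It is continuous if and only if the series with $\beta=0$ converges
locally for all $c>0$. For arbitrary $\rho$, an integral test gives the exact
constant in the modulus of continuity at $t=0$. For L\'evy's modulus, the
constant is $\sqrt6\,\limsup|\rho(u)|$, simultaneously at all points of the
closed half-plane.
\end{minipage}
\end{center}

\section{Introduction}

Singular initial conditions arise naturally for the stochastic heat equation
\begin{equation}\label{E:Heat}
\begin{cases}
\left(\frac{\partial}{\partial t}-\frac12\frac{\partial^2}{\partial x^2}\right)u(t,x)
=\rho(u(t,x))\,\W(t,x), & (t,x)\in\HH:=\;]0,\infty[\,\times\R,\\
\quad u(0,\cdot)=\mu,
\end{cases}
\end{equation}
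where $\W$ is space-time white noise and $\rho$ is Lipschitz continuous. The best
known example is the parabolic Anderson model $\rho(u)=u$ with $\mu=\delta_0$
\cite{BC}. (A diffusivity $\nu/2$ is reduced to $1/2$ by passing to $u(t/\nu,x)$
and $\rho/\sqrt\nu$.) The usual class of rough data is the set $\cM_H$ of signed
measures with $\int e^{-ax^2}|\mu|(\ud x)<\infty$ for all $a>0$. We allow the
distributions in
\[
\cD_H:=\Big\{\mu=F' :\ \int_\R e^{-ax^2}F(x)^2\,\ud x<\infty\ \text{ for all } a>0\Big\}.
\]
This set contains $\cM_H$, since the distribution function of a measure in
$\cM_H$ is $O(e^{ax^2})$ for every $a>0$. Let
$G(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}1_{\{t>0\}}$ and
$J(t,\cdot)=\partial_xG(t,\cdot)*F$. Equation \eqref{E:Heat} means that
\begin{equation}\label{E:Mild}
u=J+I,\qquad I(t,x)=\iint_{[0,t]\times\R}G(t-s,x-y)\,\rho(u(s,y))\,W(\ud s,\ud y).
\end{equation}
The regularity of $J$ is classical, and our subject is that of $I$. We write
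$f\in C_{\beta_1,\beta_2}(D)$ if
$|f(t,x)-f(s,y)|\le C(|t-s|^{\beta_1}+|x-y|^{\beta_2})$ on each compact subset of
$D$, and $f\in C_{\beta_1-,\beta_2-}(D)$ if this holds with all smaller exponents.

For bounded data, H\"older continuity goes back to Walsh \cite{Walsh}; see also
\cite{Shiga,SS}, and \cite{CJKS} for finite measures. Chen and Dalang
\cite[Theorem 3.1]{CD14} proved that $I\in C_{\frac14-,\frac12-}(\HH)$ for all
$\mu\in\cM_H$. They reached the line $t=0$ when $\mu$ has a density bounded by
$Ce^{|x|^a}$ with $a<2$. They also showed that some condition is needed: for the
density $|x|^{-a}$, $0<a<\frac12$, the exponent of
$t\mapsto I(t,0)\in L^p(\Omega)$ is at most $(1-2a)/4$
\cite[Proposition 3.5]{CD14}. Their result at positive times was extended to
fractional operators in \cite{CK} and to colored noise in \cite{CH}.

Distributions were used as initial data by Hairer and Labb\'e \cite{HaLa} and by
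Andersson, Jentzen and Kurniawan \cite{AJK}. On an interval, the latter obtain
solutions for data of Sobolev order greater than $-1$, and show that one cannot
go below $-1$.

Finer results rest on comparing the increments of $u$ with those of the additive
equation \cite{KSXZ,FKM}. Huang and Khoshnevisan \cite{HK} describe the
short-time peaks for constant initial data. The closest result that we know of
is due to Hu and Lee \cite[Theorem 1.2]{HuLee}. It is stated on a bounded
interval, and gives the exact space-time uniform modulus of continuity when the
zeros of $\rho$ are polar for $u$. It includes $t=0$ for bounded data with a
sufficiently regular heat extension. The constant is not identified, and they ask
for a formula.

The aim of this paper is to replace the sufficient conditions at $t=0$ by
necessary and sufficient ones. The answer is simplest when
\begin{equation}\label{E:LG}
\liminf_{|u|\to\infty}|\rho(u)|/|u|>0 .
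\end{equation}
In that case $\cD_H$ is precisely the class of data for which a solution exists
(Theorem \ref{T:Exist}), and for $0<\beta\le\frac12$,
\[
I\in C_{\frac\beta2-,\beta-}(\R_+\times\R)\ \text{a.s.}
\iff F\text{ is locally H\"older of every order less than }\beta+\tfrac12 .
\]
A series test decides the endpoint, as well as continuity and boundedness
(Theorem \ref{T:Explicit}). Without \eqref{E:LG}, we compute the exact constant
in the modulus of continuity at each point of the initial line (Theorem
\ref{T:Main}), and we decide whether $I\in C_{\beta_1,\beta_2}(\R_+\times\R)$ for
all $\rho$, $\mu$, $\beta_1$ and $\beta_2$ (Corollary \ref{C:All}). We also find
the constant in L\'evy's modulus, with no polarity assumption (Theorem
\ref{T:Levy}).

Moment bounds and Kolmogorov's theorem cannot give such statements, since they
lose a small power. Theorems on exact moduli of Gaussian fields, such as those of
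Lee and Zhang \cite{LZ}, assume that the variance of an increment is comparable
to a function of the distance. Here the intensity $\rho(J)^2$ of the noise may
behave differently at each point and each scale. We first show that $I$ has the
same oscillations at $t=0$ as its first Picard iterate, which is Gaussian. We
then show that the normalized increments of this field behave like an independent
family: each one has covariance greater than $\eps$ with a number of others that
is polynomial in $1/\eps$, whereas the upper limit only depends on counts of order
$e^{c/\eps^2}$.

Several ingredients are classical. The series $\sum e^{-c/a_n^2}$ is the test for
boundedness of independent Gaussian variables with variances $a_n^2$ (see
\cite{MS}), and the description of H\"older norms by dyadic sequences goes back
to Ciesielski \cite{Cie}. Slepian's lemma is used for lower bounds on moduli in,
for instance, \cite{LZ}. At positive times we freeze the coefficient, as in
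\cite{KSXZ,FKM,HuLee}.

Section \ref{S:Prelim} contains the notation and the existence theorem. The
results are stated in Section \ref{S:Main} and proved in Section \ref{S:Proofs}.
Two technical lemmas are proved in the appendix.

\section{Some preliminaries}\label{S:Prelim}

We write $z=(t,x)$, $z'=(t',x')$, $w=(s,y)$ and $\partial\HH=\{0\}\times\R$. The
field $I$ and all integrands are extended by zero to $t\le0$. Space-time
convolution is denoted by $\star$, and the norm of $L^p(\Omega)$ by
$\|\cdot\|_p$. We equip $\R^2$ with the parabolic metric $\|z-z'\|$, where
\[
\|z\|:=\sqrt{|t|}+|x| .
\]
The ball $U(z,r)=\{w:\|w-z\|\le r\}$ has area $\frac43r^3$. Since $G$ is smooth
off the origin and homogeneous of degree $-1$ for parabolic dilations,
\begin{equation}\label{E:Gbd}
G(z)\le\frac{C}{\|z\|},\qquad
|G(z)-G(z')|\le C\,\frac{\|z-z'\|}{\|z\|^2}\quad\text{if }\|z-z'\|\le\tfrac12\|z\|.
\end{equation}
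Plancherel's formula gives the variogram of the pinned string \cite{MT}: with $N$
standard normal,
\begin{equation}\label{E:Vario}
\begin{aligned}
\int_{\R^2}\big(G(z-w)-G(z'-w)\big)^2\ud w
&=\frac1\pi\int_\R\frac{1-e^{-|t-t'|\xi^2/2}\cos(\xi(x-x'))}{\xi^2}\,\ud\xi\\
&=\E\big|x-x'+\sqrt{|t-t'|}\,N\big|\ \in\ \big[\,|x-x'|,\ \|z-z'\|\,\big].
\end{aligned}
\end{equation}

A \emph{gauge} is a positive function $\omega$ on $]0,\infty[$ such that, for
some $\kappa\in\,]0,\frac12]$, $\omega(r)r^{-\kappa}$ is nondecreasing and
$\omega(r)r^{\kappa-1}$ is nonincreasing. Only small values of $r$ matter, so this
covers $r^\beta$, $0<\beta<1$, multiplied by any powers of iterated logarithms.
L\'evy's gauge is $\omega_*(r)=\sqrt{r\,(2\vee\log(1/r))}$. Set
\[
L_\omega(f;z_0):=\limsup_{z,z'\to z_0,\ z\neq z'}\frac{|f(z)-f(z')|}{\omega(\|z-z'\|)} .
\]
Define $\Lt_\omega$ and $\Lx_\omega$ in the same way, using only time increments
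($x=x'$) and only space increments ($t=t'$), respectively. All three are
subadditive in $f$ and upper semicontinuous in $z_0$. If $f=0$ for $t\le0$,
restricting to $t,t'\ge0$ does not change them on $\R_+\times\R$.

We call a predictable field $h$ \emph{admissible} if, for every $p\ge2$, the
function $\|h(\cdot)\|_p$ is locally bounded on $\HH$ and
\begin{equation}\label{E:Adm}
\int_0^T\!\!\int_\R e^{-ax^2}\|h(t,x)\|_p^2\,\ud x\,\ud t<\infty\qquad\text{for all }a,T>0 .
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{L:Conv}
Let $h$ be admissible. The Walsh integral $Y=G\star(h\W)$ has a version that is
continuous on $\HH$, which we always use, and $Y$ is admissible. Let
$U\subset\R^2$ be open.
\begin{enumerate}[(1)]
\item If $h=0$ on $U$, then $\|Y(z)-Y(z')\|_p\le C\|z-z'\|$ on each compact subset
of $U$. Moreover, a.s., $L_\omega(Y;\cdot)=0$ on $U$ for every gauge $\omega$.
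\item If $\|h(\cdot)\|_p$ is bounded on $U$ for every $p$, then $Y$ is a.s.\
continuous on $U$.
\item There is a universal constant $C_*$ such that, a.s., for all $z_0\in\R^2$,
\[
L_{\omega_*}(Y;z_0)\le C_*\limsup_{z\to z_0}|h(z)| .
\]
\end{enumerate}
\end{lemma}

A \emph{random field solution} of \eqref{E:Mild} is a predictable field $u$ such
that, at each point of $\HH$, $G^2\star\|\rho(u)\|_2^2$ is finite and
\eqref{E:Mild} holds a.s. This makes sense for any solution $J$ of the heat
equation on $\HH$. Put
\[
\sigma:=\rho(J)1_\HH,\qquad m(\ud w):=\sigma(w)^2\ud w,\qquad v:=(G^2\star\sigma^2)^{1/2}.
\]

\begin{theorem}[Existence, uniqueness and moments]\label{T:Exist}
Let $J$ solve the heat equation on $\HH$.
\begin{enumerate}[(1)]
\item Equation \eqref{E:Mild} has a random field solution if and only if $\sigma$
satisfies \eqref{E:Adm}. The solution is unique, $I$ and $\rho(u)$ are admissible,
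and
\begin{equation}\label{E:Mom}
\|I(t,x)\|_p\le C_{p,T}\,v(t,x)\qquad\text{for }t\le T,\ x\in\R,\ p\ge2 .
\end{equation}
\item The function $J$ satisfies \eqref{E:Adm} if and only if
$J(t,\cdot)=\partial_xG(t,\cdot)*F$ with $F'\in\cD_H$.
\end{enumerate}
Hence a solution exists for every $\mu\in\cD_H$ and, under \eqref{E:LG}, for no
other $J$.
\end{theorem}

The proof is in Section \ref{SS:Exist}. For $\mu\in\cM_H$, this is the solution
constructed in \cite{CD15}.

\section{Main results}\label{S:Main}

Throughout, $\rho$ is Lipschitz continuous and $\mu=F'\in\cD_H$. We use the
conventions $\inf\emptyset=\infty$ and $e^{-c/0}=0$. Let $\cQ$ be the set of
dyadic intervals $Q=[lr,(l+1)r[$, and $\cB$ the set of dyadic boxes
$B=[jr^2,(j+1)r^2[\,\times[lr,(l+1)r[$, where $j,l\in\Z$ and $r=2^{-k}$, $k\ge1$.
The size of this box is $r_B=r$, and its corner is $z_B=(t_B,x_B)=(jr^2,lr)$.

The first Picard iterate is the Gaussian field $X:=G\star(\sigma\W)$. It has
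standard deviation $v$ and variogram
\[
V(z,z'):=\E\big[(X(z)-X(z'))^2\big]=\int_\HH\big(G(z-w)-G(z'-w)\big)^2\rho(J(w))^2\,\ud w .
\]
With $U$ ranging over the neighborhoods of $z_0$ in $\R^2$, define the
deterministic numbers
\begin{align*}
\Theta_\omega(z_0)&:=\inf\Big\{c>0:\ \iint_{U\times U}
\exp\Big(-\frac{c^2\,\omega(\|z-z'\|)^2}{2V(z,z')}\Big)\frac{\ud z\,\ud z'}{\|z-z'\|^6}<\infty
\text{ for some }U\Big\},\\
\Sigma_\omega(z_0)&:=\inf\Big\{c>0:\ \sum_{B\in\cB,\ B\subset U}
\exp\Big(-\frac{c^2\,r_B^2\,\omega(r_B)^2}{2\,m(B)}\Big)<\infty\text{ for some }U\Big\}.
\end{align*}

\begin{theorem}\label{T:Main}
Let $\omega$ be a gauge with $\liminf_{r\downarrow0}\omega(r)/\omega_*(r)>0$.
Almost surely, for all $z_0\in\partial\HH$,
\[
L_\omega(I;z_0)=\Theta_\omega(z_0)\in[0,\infty],
\]
and each of $L_\omega(I;z_0)$, $\Lt_\omega(I;z_0)$ and $\Lx_\omega(I;z_0)$ lies
between $C^{-1}\Sigma_\omega(z_0)$ and $C\,\Sigma_\omega(z_0)$. The constant $C$
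depends only on $\kappa$.
\end{theorem}

Under \eqref{E:LG}, the test can be read directly from $\mu$. If $F$ has a
continuous version, we use that version, put $\mu([x,y[)=F(y)-F(x)$, and set
\[
S_\beta(n,c):=\sum_{Q\in\cQ,\ Q\subset[-n,n]}\exp\Big(-c\,\frac{|Q|^{1+2\beta}}{\mu(Q)^2}\Big).
\]
Otherwise, for instance if $\mu$ is a measure with an atom, we set
$S_\beta\equiv\infty$. The series involves $\mu(Q)$ rather than $|\mu|(Q)$, so
cancellations are taken into account.

\begin{theorem}\label{T:Explicit}
Assume \eqref{E:LG}. Each of the following properties of $I$ has probability zero
or one.
\begin{enumerate}[(1)]
\item For $0<\beta<\frac12$, $I\in C_{\frac\beta2,\beta}(\R_+\times\R)$ a.s.\ if
and only if for every $n$ there is $c>0$ with $S_\beta(n,c)<\infty$.
\item $I$ is a.s.\ locally bounded on $\R_+\times\R$ if and only if for every $n$
there is $c>0$ with $S_0(n,c)<\infty$.
\item $I$ is a.s.\ continuous on $\R_+\times\R$ if and only if $S_0(n,c)<\infty$
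for all $n$ and all $c>0$.
\item For $0<\beta\le\frac12$, $I\in C_{\frac\beta2-,\beta-}(\R_+\times\R)$ a.s.\
if and only if $F$ has a version that is locally H\"older continuous of every
order less than $\beta+\frac12$.
\end{enumerate}
The four ``if'' statements hold without \eqref{E:LG}.
\end{theorem}

The next result shows that gauges of smaller order than $\omega_*$ need not be
considered.

\begin{theorem}\label{T:Levy}
Almost surely, for all $z_0\in\R_+\times\R$,
\[
\limsup_{z,z'\to z_0}\frac{|I(z)-I(z')|}{\sqrt{\|z-z'\|\log(1/\|z-z'\|)}}
=\sqrt6\ \limsup_{\HH\ni z\to z_0}|\rho(u(z))| .
\]
For $z_0\in\partial\HH$, the right-hand side equals
$\sqrt6\,\limsup_{\HH\ni z\to z_0}|\rho(J(z))|$.
\end{theorem}

Since $J$ is smooth on $\HH$, the uniform modulus of continuity of $u$ on a
nondegenerate compact rectangle $K\subset\HH$ is therefore
$\sqrt6\,\max_K|\rho(u)|\ \omega_*$.

\begin{corollary}\label{C:All}
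\begin{enumerate}[(1)]
\item Let $\beta_1,\beta_2>0$ and $\beta=(2\beta_1)\vee\beta_2$. If
$\beta<\frac12$, the event $\{I\in C_{\beta_1,\beta_2}(\R_+\times\R)\}$ has
probability one when $\Sigma_{r^\beta}$ is finite everywhere on $\partial\HH$, and
probability zero otherwise. If $\beta\ge\frac12$, it has probability zero unless
$\rho(J)\equiv0$, in which case $I\equiv0$.
\item Let $0<\beta<\frac12$. The solution $u$ extends to an element of
$C_{\frac\beta2,\beta}(\R_+\times\R)$ with probability one if $\mu$ has a locally
$\beta$-H\"older density, and with probability zero otherwise. The same holds for
$C(\R_+\times\R)$ and continuous densities.
\end{enumerate}
\end{corollary}

These results are proved in Section \ref{SS:Key}. They contain
\cite[Theorem 3.1]{CD14}. In particular, part (2) of the corollary removes the
growth restriction and the loss in the exponent from that theorem, and adds the
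converse.

\begin{remark}
When \eqref{E:LG} fails, we do not have a series test for mere continuity or
boundedness. However, by Proposition \ref{P:Reduce} below, $I$ has either property
exactly when the Gaussian field $X$ has it. The majorizing measure criteria of
\cite{Tal}, applied to the pseudometric $\sqrt V$, therefore cover this case.
\end{remark}

\begin{example}[Power singularities]
Let $\rho(u)=u$ and $\mu(\ud x)=|x|^{-a}\ud x$ with $0<a<\frac12$. Then $F$ is
$(1-a)$-H\"older, so $I\in C_{\frac{1-2a}4-,\frac{1-2a}2-}(\R_+\times\R)$. This
matches the upper bound of \cite[Proposition 3.5]{CD14}. The exact modulus at the
origin is
\[
\omega(r)=r^{\frac12-a}\sqrt{\log\log(1/r)} .
\]
Indeed, $J(z)\asymp\|z\|^{-a}$ by scaling, so
$r_B^2\omega(r_B)^2/m(B)\asymp(1+\|z_B\|/r_B)^{2a}\log k$ when $t_B\ge0$ and
$r_B=2^{-k}$ is small. For each $k$, there are $O(8^j)$ boxes with
$2^j\le1+\|z_B\|/r_B<2^{j+1}$, and one box with $z_B=0$. Hence
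$0<\Sigma_\omega(0)<\infty$. For $\frac12\le a<1$, the intervals $[0,2^{-k}[$
alone make $S_0$ diverge, and $I$ is a.s.\ not locally bounded.
\end{example}

\begin{example}[The threshold for continuity]
Assume \eqref{E:LG}, and let $\mu$ have the density
$|x|^{-1/2}(\log\log(1/|x|))^{-\gamma}1_{\{|x|<1/100\}}$, with $\gamma>0$. If $Q$
has length $2^{-k}$ and distance $j2^{-k}$ from the origin, then
$|Q|/\mu(Q)^2\ge c(1+j)^{1/2}(\log k)^{2\gamma}$. For $j=0$ and large $k$, the two
sides are comparable. So $I$ is continuous if $\gamma>\frac12$, locally bounded
but discontinuous if $\gamma=\frac12$, and not locally bounded if
$\gamma<\frac12$. On the other hand, continuity does not require a density: for
the middle-thirds Cantor measure, Theorem \ref{T:Explicit}(4) applies with
$\beta=\frac{\log2}{\log3}-\frac12$.
\end{example}

\section{Proofs of the main results}\label{S:Proofs}

The role usually played by Kolmogorov's theorem is taken by a result on weakly
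correlated Gaussian families, which we prove first.

\subsection{Upper limits of Gaussian families}

A \emph{cell} is a pair $\tau=(z,r)\in\R^2\times\,]0,1]$. For two cells, put
\[
D(\tau,\tau'):=\frac{r+r'+\|z-z'\|}{r\wedge r'}\ \ge2 .
\]
This quantity is submultiplicative: $D(\tau,\tau'')\le D_1D_2$, where
$D_1=D(\tau,\tau')$ and $D_2=D(\tau',\tau'')$. Indeed, if $r\le r''$, the
numerator of $D(\tau,\tau'')$ is at most $D_1r+(D_2-2)r'$, and $r'\le D_1r$.

\begin{definition}
An \emph{index space} is a separable metric space $\cT$ with a Borel measure
$\lambda$ and a continuous assignment of a cell $(z_\tau,r_\tau)$ to each
$\tau\in\cT$, such that for some $A$,
\begin{equation}\label{E:Vol}
\lambda\{\tau\in\cT:\ D(\tau,\tau')\le R\}\le R^A\qquad\text{for all cells $\tau'$ and all }R\ge2 .
\end{equation}
\end{definition}

We use four index spaces. In each of them, the left side of \eqref{E:Vol} is
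$O(R^6)$.
\[
\begin{array}{lll}
\text{space}&\text{cell}&\text{measure}\\ \hline
\cP=\{(z,z'):0<\|z-z'\|\le1,\ tt'\ne0\}\quad&(z,\|z-z'\|)&\|z-z'\|^{-6}\ud z\,\ud z'\\
\cZ=\,]0,1]\times\R&(z,\sqrt t)&t^{-3/2}\ud z\\
\cB&(z_B,r_B)&\text{counting}\\
\cQ&((0,\min Q),|Q|)\quad&\text{counting}
\end{array}
\]
The notation $\tau\to z_0$ means that $\|z_\tau-z_0\|+r_\tau\to0$, and ``near
$z_0$'' is understood accordingly. Let $\cT(U)=\{\tau:z_\tau\in U\}$. For bounded
$U$, \eqref{E:Vol} gives
\begin{equation}\label{E:Large}
\lambda\{\tau\in\cT(U):\ r_\tau\ge r\}\le C_U\,r^{-A}.
\end{equation}
For $\fa:\cT\to\R_+$, let $N_\fa(U,\eps)=\lambda\{\tau\in\cT(U):\fa(\tau)>\eps\}$.
With $U$ ranging over the neighborhoods of $z_0$, set
\begin{equation}\label{E:Lambda}
\begin{aligned}
\Lambda(\fa;z_0):=&\ \inf\Big\{c>0:\int_{\cT(U)}e^{-c^2/(2\fa^2)}\ud\lambda<\infty\text{ for some }U\Big\}\\
=&\ \inf_U\ \limsup_{\eps\downarrow0}\ \eps\sqrt{2\log(1+N_\fa(U,\eps))}.
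\end{aligned}
\end{equation}
The two expressions agree because the integral equals
$\int_0^\infty N_\fa(U,\eps)c^2\eps^{-3}e^{-c^2/(2\eps^2)}\ud\eps$ and is at least
$N_\fa(U,\eps)e^{-c^2/(2\eps^2)}$. By the second expression, factors that are
polynomial in $1/\eps$ do not affect $\Lambda$. If $\lambda$ is counting measure
and $\Lambda(\fa;z_0)<\infty$, then $\fa$ is bounded near $z_0$.

Let $\fa$ and $\fb$ be defined on index spaces $\cT$ and $\cT'$. We write
$\fa\preceq\fb$ at $z_0$ if there are $C_0,C_1,\delta,R_0>0$ such that, for $\tau$
near $z_0$ and $R_0\le R\le r_\tau^{-1/2}$,
\begin{equation}\label{E:Prec}
\fa(\tau)\le C_0\sup\{\fb(\tau'):\ D(\tau,\tau')\le R\}+C_1R^{-\delta}.
\end{equation}
The indices $\tau'$ in this supremum satisfy
$r_{\tau'}+\|z_{\tau'}-z_\tau\|\le r_\tau^{1/2}$, so they tend to $z_0$ with $\tau$.

\begin{lemma}\label{L:Compare}
\begin{enumerate}[(1)]
\item The relation $\preceq$ is transitive. If $\fa\preceq\fb$ and $\fb$ is
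bounded near $z_0$, then so is $\fa$.
\item If $\fa\preceq\fb$ and $\cT'$ carries counting measure, then
$\Lambda(\fa;z_0)\le C_0\Lambda(\fb;z_0)$.
\item If $\cT=\cT'$ and $|\fa-\fb|\le Cr_\tau^\delta$ near $z_0$, then
$\Lambda(\fa;z_0)=\Lambda(\fb;z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For transitivity, apply \eqref{E:Prec} twice with $R^{1/4}$ in place of $R$. This
is allowed, since $D(\tau,\tau')\le R^{1/4}$ implies $r_{\tau'}^{-1/2}\ge R^{7/8}$.
For boundedness, take $R=r_\tau^{-1/2}$.

For (2), fix $U$, let $U'$ be a small enough neighborhood of $z_0$, and for small
$\eps$ define $R$ by $C_1R^{-\delta}=\eps^2$. Suppose that $\tau\in\cT(U')$ and
$\fa(\tau)>C_0\eps+\eps^2$. Then either $r_\tau>R^{-2}$, or $D(\tau,\tau')\le R$
for some $\tau'\in\cT'(U)$ with $\fb(\tau')>\eps$. By \eqref{E:Vol} and
\eqref{E:Large},
\[
N_\fa(U',C_0\eps+\eps^2)\le CR^A\big(1+N_\fb(U,\eps)\big),
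\]
and (2) follows from \eqref{E:Lambda}. Similarly, (3) follows from
$N_\fa(U',\eps+\eps^2)\le N_\fb(U',\eps)+C\eps^{-2A/\delta}$ and symmetry.
\end{proof}

\begin{proposition}\label{P:Limsup}
Let $(\xi_\tau)$ be a centered Gaussian process with continuous paths on an index
space, and let $\fa(\tau)=\|\xi_\tau\|_2$. Suppose that, after enlarging $A$,
\begin{gather}
|\E[\xi_\tau\xi_{\tau'}]|\le A\,D(\tau,\tau')^{-1/A}\qquad\text{for all }\tau,\tau',\label{E:H1}\\
\lambda\{\tau':\ D(\tau,\tau')\le6,\ \|\xi_\tau-\xi_{\tau'}\|_2\le\eps\}\ge\eps^A
\qquad\text{whenever }\eps,r_\tau\le\tfrac12 .\label{E:H2}
\end{gather}
Then a.s., for all $z_0\in\R^2$, $\limsup_{\tau\to z_0}|\xi_\tau|=\Lambda(\fa;z_0)$.
\end{proposition}

Condition \eqref{E:H2} is automatic for counting measure.

\begin{proof}
Fix an open ball $U$ and $c>0$, and let
$\Xi=\int_{\cT(U)}e^{-c^2/(2\fa^2)}\ud\lambda$. We prove two claims. The
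proposition follows by applying them to rational $c$ and to the balls of a
countable base.

\medskip\noindent\emph{Claim 1. If $\Xi=\infty$, then for each $r>0$,
$\sup\{\xi_\tau:\tau\in\cT(U),\ r_\tau\le r\}\ge c$ a.s.}

Let $0<c'<c$. By \eqref{E:Large}, the integral still diverges on
$\{r_\tau\le r\}$. Hence there are arbitrarily small $\eps$ for which the set
$\{\tau\in\cT(U):r_\tau\le r,\ \fa(\tau)>\eps\}$ has measure at least
$e^{c'^2/(2\eps^2)}$. Put $R=(A/\eps^3)^A$. By \eqref{E:Vol}, we can pick from
this set, one after the other, $n=\lfloor R^{-A}e^{c'^2/(2\eps^2)}\rfloor$ points
$\tau_i$ with $D(\tau_i,\tau_j)>R$ for $i\ne j$. By \eqref{E:H1}, the correlations
of the $\xi_{\tau_i}$ are at most $\eps$. By Slepian's lemma
\cite[Theorem 2.2.1]{AT}, $\max_i\xi_{\tau_i}/\fa(\tau_i)$ stochastically dominates
\[
\sqrt\eps\,N_0+\sqrt{1-\eps}\,\max_{1\le i\le n}N_i ,
\]
where the $N_i$ are independent and standard normal. After multiplication by
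$\eps$, this tends to $c'$ in probability, because $\eps\sqrt{2\log n}\to c'$.
Since $\fa(\tau_i)>\eps$, the claim follows.

\medskip\noindent\emph{Claim 2. If $\Xi<\infty$ and $\overline{U'}\subset U$, then
$\lim_{r\downarrow0}\sup\{|\xi_\tau|:\tau\in\cT(U'),\ r_\tau\le r\}\le c$ a.s.}

Let $S=\{\tau\in\cT(U'):r_\tau\le r_0\}$, where $r_0\le\frac12$ is so small that,
for $\tau\in S$, the set in \eqref{E:H2} lies in $\cT(U)$. If $\tau\in S$ and
$\fa(\tau)>2\eps$, then $\{\tau'\in\cT(U):\fa(\tau')>\eps,\ r_{\tau'}\le6r_\tau\}$
has measure at least $\eps^A$. As $N_\fa(U,\eps)<\infty$, this is impossible for
small $r_\tau$. So $\fa(\tau)\to0$ as $r_\tau\to0$, uniformly on $S$.

Let $S_k=\{\tau\in S:\frac1{k+1}<\fa(\tau)\le\frac1k\}$, with $k\ge5$, and let
$\eps\le k^{-2}$. For points of $S_k$ at mutual $L^2(\Omega)$-distance greater
than $2\eps$, the sets in \eqref{E:H2} are disjoint subsets of
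$\cT(U)\cap\{\fa>\frac1{k+3}\}$. Hence $S_k$ has a $2\eps$-net with at most
\[
n_k(\eps)=(1+\Xi)\,\eps^{-A}e^{c^2(k+3)^2/2}
\]
points. Chaining along the nets with $\eps=2^{-j}k^{-2}$, $j\ge0$, gives
\[
\E\sup_{S_k}|\xi|\le\frac1k\sqrt{2\log(2n_k(k^{-2}))}
+C\sum_{j\ge1}\frac{2^{-j}}{k^2}\sqrt{\log(2n_k(2^{-j}k^{-2}))}=c+o(1).
\]
By the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}, the supremum exceeds its
mean by $\eta>0$ with probability at most $e^{-\eta^2k^2/2}$. The Borel--Cantelli
lemma yields $\limsup_k\sup_{S_k}|\xi|\le c$ a.s. Finally, a.s., $\xi$ vanishes
on $\{\fa=0\}$, by continuity and separability. This proves the claim.
\end{proof}

\subsection{The main estimates}\label{SS:Key}

We state four propositions and deduce the theorems from them. The first one
replaces $I$ by $X$.

\begin{proposition}\label{P:Reduce}
Almost surely, the following hold for all $z_0\in\partial\HH$.
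\begin{enumerate}[(1)]
\item $\limsup_{z\to z_0}|I(z)|=\limsup_{z\to z_0}|X(z)|$, and both are infinite
if $v$ is unbounded near $z_0$.
\item If $I(z)\to0$ as $z\to z_0$, then $L_{\omega_*}(I-X;z_0)=0$.
\item If $\Lx_\omega(I;z_0)<\infty$ for some gauge $\omega$, then $I(z)\to0$ as
$z\to z_0$.
\end{enumerate}
\end{proposition}

In the next two propositions, $\sigma$ can be any deterministic admissible field,
with $m$, $X$, $v$ and $V$ defined from it. For $Q\in\cQ$, let
$\hat Q=[0,|Q|^2[\,\times Q\in\cB$. Given $\omega$, define functions on $\cP$,
$\cB$ and $\cQ$ by
\[
\fa(z,z')=\frac{\sqrt{V(z,z')}}{\omega(\|z-z'\|)},\qquad
\fb(B)=\frac{\sqrt{m(B)}}{r_B\,\omega(r_B)},\qquad \hat\fb(Q)=\fb(\hat Q).
\]
By \eqref{E:Large}, $\Theta_\omega=\Lambda(\fa;\cdot)$ and
$\Sigma_\omega=\Lambda(\fb;\cdot)\ge\Lambda(\hat\fb;\cdot)$. We regard $v$ as a
function on $\cZ$.

\begin{proposition}\label{P:Gauss}
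Let $\omega$ be a gauge. Almost surely, at all points of $\R^2$,
\[
\tfrac1{100}\,\Sigma_\omega\le\Lt_\omega(X;\cdot)\wedge\Lx_\omega(X;\cdot)\le
L_\omega(X;\cdot)=\Theta_\omega\le C_\kappa\,\Sigma_\omega .
\]
\end{proposition}

\begin{proposition}\label{P:Gauss0}
Take $\omega\equiv1$. Then $\hat\fb(Q)\le10\,v(2|Q|^2,\min Q)$. If
$t^{1/4}\sigma(t,x)$ is bounded on bounded subsets of $\HH$, then a.s., for all
$z_0\in\partial\HH$,
\[
\tfrac1{10}\,\Lambda(\hat\fb;z_0)\le\limsup_{z\to z_0}|X(z)|=\Lambda(v;z_0).
\]
\end{proposition}

The last proposition is deterministic, and $\sigma=\rho(J)1_\HH$ again. Let
$0\le\beta<\frac12$, $\omega(r)=r^\beta$ and $\alpha=\beta+\frac12$. Define
functions on $\cZ$ and, when $F$ is continuous, on $\cQ$ by
\[
\fs(t,x)=t^{(1-\alpha)/2}|\sigma(t,x)|,\qquad\fd(Q)=|\mu(Q)|\,|Q|^{-\alpha}.
\]

\begin{proposition}\label{P:Data}
\begin{enumerate}[(1)]
\item Suppose that $F$ is continuous and that $\fd$ is bounded near each point of
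$\partial\HH$. Then $\fb\preceq\fs\preceq\fd$ at each such point. If $\beta=0$,
then also $v\preceq\fs$.
\item Suppose that \eqref{E:LG} holds and that $\hat\fb$ is bounded near each
point of $\partial\HH$. Then $F$ has a continuous version, and
$\fd\preceq\hat\fb$ at each such point.
\end{enumerate}
\end{proposition}

These propositions are proved in Sections \ref{SS:Reduce}--\ref{SS:Data}.

\begin{proof}[Proof of Theorem \ref{T:Main}]
If $I(z)\to0$ as $z\to z_0$, then $L_\omega(I-X;z_0)=0$ by Proposition
\ref{P:Reduce}(2), and Proposition \ref{P:Gauss} gives the result. Otherwise, by
Proposition \ref{P:Reduce}(1), neither $I$ nor $X$ tends to $0$ at $z_0$. Both
vanish on $\partial\HH$, so $\Lt_\omega(I;z_0)=\Lt_\omega(X;z_0)=\infty$. Then
$\Theta_\omega(z_0)=\Sigma_\omega(z_0)=\infty$ by Proposition \ref{P:Gauss}, and
$\Lx_\omega(I;z_0)=\infty$ by Proposition \ref{P:Reduce}(3).
\end{proof}

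\begin{proof}[Proof of Theorem \ref{T:Levy}]
Write $r=\|z-z'\|$. For small $r$, the exponential in the definition of
$\Theta_{\omega_*}$ equals $r^{c^2r/(2V)}$. Suppose that
$\limsup_{z\to z_0}|\sigma(z)|<M$. By \eqref{E:Vario} and Lemma \ref{L:Conv}(1),
$V\le M^2r$ near $z_0$. The integral is then at most
$C\int_0^1r^{c^2/(2M^2)-4}\ud r$, which is finite for $c>\sqrt6M$. Thus
\begin{equation}\label{E:Upper6}
\Theta_{\omega_*}(z_0)\le\sqrt6\,\limsup_{z\to z_0}|\sigma(z)| .
\end{equation}

Next take $\sigma=1_\HH$, denote the corresponding field by $Z$, and let
$z_0\in\HH$. By \eqref{E:Gbd}, the half-plane $s\le0$ contributes $O(r^2)$ to
\eqref{E:Vario} near $z_0$. So, for small $\eta>0$, we have $V\ge(1-2\eta)r$ for
the pairs near $z_0$ with $|x-x'|\ge(1-\eta)r$. This constraint is invariant under
parabolic dilations, so these pairs contribute at least a multiple of
$\int_0^{r_0}r^{c^2/(2-4\eta)-4}\ud r$. This diverges if $c^2\le6(1-2\eta)$.
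Hence $\Theta_{\omega_*}(z_0)=\sqrt6$. By Proposition \ref{P:Gauss}, a.s.,
everywhere on $\HH$, $L_{\omega_*}(Z;\cdot)=\sqrt6$, and
$\Lt_{\omega_*}(Z;\cdot)$ and $\Lx_{\omega_*}(Z;\cdot)$ are at least some
$c_0>0$.

Apply Lemma \ref{L:Conv}(3) to $h=(\rho(u)-q)1_\HH$ for all rational $q$. Almost
surely, for all $z_0\in\HH$ and all such $q$,
\[
L_{\omega_*}(I-qZ;z_0)\le C_*|\rho(u(z_0))-q| .
\]
Letting $q\to\rho(u(z_0))$ proves the theorem on $\HH$. It also shows that
\begin{equation}\label{E:Direc}
\Lt_{\omega_*}(I;z_0)\wedge\Lx_{\omega_*}(I;z_0)\ge c_0|\rho(u(z_0))|\qquad\text{for all }z_0\in\HH .
\end{equation}

Finally, let $z_0\in\partial\HH$, and let $\ell_u$ and $\ell_J$ be the upper
limits of $|\rho(u)|$ and $|\rho(J)|$ at $z_0$. Upper semicontinuity, Theorem
\ref{T:Main} and \eqref{E:Upper6} give
$\sqrt6\,\ell_u\le L_{\omega_*}(I;z_0)\le\sqrt6\,\ell_J$. If $\ell_u=\infty$, all
three are infinite. If $\ell_u<\infty$, then $I(z)\to0$ by Lemma \ref{L:Conv}(3),
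and so $\ell_J=\ell_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Explicit}]
By compactness, the series conditions in (1) and (2) say that $F$ is continuous
and $\Lambda(\fd;\cdot)<\infty$ on $\partial\HH$. The one in (3) says that $F$ is
continuous and $\Lambda(\fd;\cdot)=0$ on $\partial\HH$. We use Lemma
\ref{L:Compare} without further mention.

(1) By Theorems \ref{T:Main} and \ref{T:Levy} and compactness, the event has
probability one if $\Lambda(\fb;\cdot)<\infty$ on $\partial\HH$, and probability
zero otherwise. If the series condition holds, then $\fb\preceq\fd$ by Proposition
\ref{P:Data}(1), so $\Lambda(\fb;\cdot)<\infty$. Conversely, if
$\Lambda(\fb;\cdot)<\infty$, then $\Lambda(\hat\fb;\cdot)<\infty$, and Proposition
\ref{P:Data}(2) gives the series condition.

(2) and (3). Let $\beta=0$. Suppose that $F$ is continuous and that $\fd$ is
bounded near each point of $\partial\HH$. By Proposition \ref{P:Data}(1), so is
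$\fs=t^{1/4}|\sigma|$, and $v\preceq\fd$. By Propositions \ref{P:Reduce}(1) and
\ref{P:Gauss0}, a.s., for all $z_0\in\partial\HH$,
\begin{equation}\label{E:Osc}
\tfrac1{10}\Lambda(\hat\fb;z_0)\le\limsup_{z\to z_0}|I(z)|\le C\Lambda(\fd;z_0).
\end{equation}
This proves the ``if'' statements. Conversely, suppose that $I$ is locally bounded
with positive probability. By Proposition \ref{P:Reduce}(1), $v$ is bounded near
each point of $\partial\HH$, and by Proposition \ref{P:Gauss0}, so is $\hat\fb$.
By Proposition \ref{P:Data}(2), $F$ is continuous and $\fd\preceq\hat\fb$.
Therefore \eqref{E:Osc} holds, and
$\Lambda(\fd;z_0)\le C\Lambda(\hat\fb;z_0)\le10\,C\limsup_{z\to z_0}|I(z)|$. This
proves the ``only if'' statements and the zero-one law.

(4) If $F$ is locally H\"older of order greater than $\beta'+\frac12$, then
$S_{\beta'}$ is always finite. Conversely, if $S_{\beta'}(n,c)<\infty$, then
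$|\mu(Q)|\le C|Q|^{\beta'+1/2}$ for $Q\subset[-n,n]$, so $F$ is
$(\beta'+\frac12)$-H\"older there by \eqref{E:Dyadic} below. Now apply (1) to a
sequence $\beta'\uparrow\beta$.

Condition \eqref{E:LG} was used only through Proposition \ref{P:Data}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:All}]
(1) Let $\beta<\frac12$. On the event in question, $\Lt_{r^\beta}(I;\cdot)$ or
$\Lx_{r^\beta}(I;\cdot)$ is finite everywhere. If the event has positive
probability, then $\Sigma_{r^\beta}<\infty$ on $\partial\HH$ by Theorem
\ref{T:Main}. This in turn implies that a.s.\
$I\in C_{\beta/2,\beta}\subset C_{\beta_1,\beta_2}$. If $\beta\ge\frac12$, then on
the event the left side of \eqref{E:Direc} vanishes, so $\rho(u)\equiv0$. Hence,
a.s.\ on the event, $I\equiv0$ and $\rho(J)=\rho(u)\equiv0$. If $\rho(J)\equiv0$,
then $I\equiv0$ by \eqref{E:Mom}.

(2) If $u$ or $J$ is bounded on bounded subsets of $\HH$, then
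$I\in C_{\frac14-,\frac12-}(\R_+\times\R)$ by Theorem \ref{T:Levy}. So a.s., $u$
has the stated regularity if and only if $J$ has it. The condition on $\mu$ is
necessary for this, because $J(t,\cdot)\to\mu$ as distributions. To see that it
is sufficient, write $\mu=(\chi F)'+((1-\chi)F)'$ with a smooth cutoff $\chi$. The
first term is a compactly supported $\beta$-H\"older (or continuous) function,
for which the result is classical. The heat extension of the second is smooth up
to $t=0$ in the interior of $\{\chi=1\}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Reduce}}\label{SS:Reduce}

We have $I-X=G\star(h\W)$, where $h=\rho(u)-\rho(J)$ is admissible and
$|h|\le C|I|$. By Lemma \ref{L:Conv}(3), a.s., for all $z_0$,
\begin{equation}\label{E:Rem}
L_{\omega_*}(I-X;z_0)\le C\limsup_{z\to z_0}|I(z)| .
\end{equation}
This proves (2).

Let $O$ be the set of points of $\partial\HH$ near which $v$ is bounded. By
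\eqref{E:Mom} and Lemma \ref{L:Conv}(2), $I-X$ is a.s.\ continuous in a
neighborhood of $O$. It vanishes on $O$, so (1) holds there. If
$z_0\in\partial\HH\setminus O$, then $|X(z_n)|\to\infty$ in probability along some
sequence $z_n\to z_0$. So a.s., $X$ is unbounded near each point of a countable
dense subset of $\partial\HH\setminus O$, and therefore near every point of this
set. If $I$ were bounded near one of these points, then $X$ would be too, by
\eqref{E:Rem}. This proves (1).

For $\phi\in C_c^\infty(\R)$, the stochastic Fubini theorem \cite{Walsh} gives the
weak form
\[
\int_\R I(t,x)\phi(x)\,\ud x=\frac12\int_0^t\!\!\int_\R I(s,y)\phi''(y)\,\ud y\,\ud s
+\int_0^t\!\!\int_\R\phi(y)\rho(u(s,y))\,W(\ud s,\ud y).
\]
Both sides are continuous for $t>0$. Since $I$ and $\rho(u)$ are admissible, the
right side tends to $0$ a.s.\ as $t\downarrow0$. Apply this to a countable family
of smooth probability densities, one supported in each rational interval. If
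$\Lx_\omega(I;z_0)<M$, choose such a $\phi$ supported within a small distance
$\delta$ of $x_0$. Comparing $I(t,x)$ with $\int I(t,y)\phi(y)\ud y$ gives
$\limsup_{z\to z_0}|I(z)|\le M\omega(2\delta)$. Letting $\delta\downarrow0$ proves
(3). \qed

\subsection{Proofs of Propositions \ref{P:Gauss} and \ref{P:Gauss0}}

We use the notation
\[
g_r(w)=\frac1{\|w\|}\Big(1\wedge\frac r{\|w\|}\Big),\qquad
\theta(z,r)=\frac{\sqrt{m(U(z,r))}}{r}.
\]
By \eqref{E:Gbd}, treating $\|z-w\|\ge2r$ and $\|z-w\|<2r$ separately,
\begin{equation}\label{E:Kernel}
|G(z-w)-G(z'-w)|\le C\big(g_r(z-w)+g_r(z'-w)\big),\qquad r=\|z-z'\| .
\end{equation}
Together with Lemma \ref{L:Shell}(1), this gives
\begin{equation}\label{E:Vsum}
\sqrt{V(z,z')}\le C\sum_{j\in\Z}(1\wedge2^{-j})\big(\theta(z,2^jr)+\theta(z',2^jr)\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:Gauss}]
For $\tau=(z,z')\in\cP$, let $\xi_\tau=(X(z)-X(z'))/\omega(r_\tau)$. This process
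is continuous on $\cP$, and its standard deviation is $\fa$. Since $X=0$ for
$t\le0$, points of $\partial\HH$ can be approached from below, and so
$L_\omega(X;z_0)=\limsup_{\tau\to z_0}|\xi_\tau|$.

\medskip\noindent\textbf{Step 1: test increments.}
For $B\in\cB$ and $r=r_B$, let $\zeta_B=z_B+(2r^2,0)$. Let $\zeta_B'$ be either
$\zeta_B+(100r^2,0)$ for all $B$, or $\zeta_B+(0,10r)$ for all $B$. In both cases
$\|\zeta_B-\zeta_B'\|=10r$. For $w\in B$,
\begin{equation}\label{E:Test}
G(\zeta_B-w)\ge\frac{e^{-1/2}}{\sqrt{4\pi}\,r}>\frac{0.17}r,\qquad G(\zeta_B'-w)<\frac{0.04}r .
\end{equation}
Since $\omega(10r)\le10\,\omega(r)$, the variables
$\eta_B=(X(\zeta_B)-X(\zeta_B'))/\omega(10r)$ satisfy
\begin{equation}\label{E:Eta}
\|\eta_B\|_2\ge\fb(B)/100 .
\end{equation}
According to the choice of $\zeta'_B$, $\limsup_{B\to z_0}|\eta_B|$ is a lower
bound for $\Lt_\omega(X;z_0)$ or for $\Lx_\omega(X;z_0)$.

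Let $O\subset\R^2$ be the open set of points near which $\fb$ is bounded.

\medskip\noindent\textbf{Step 2: outside $O$, all the quantities are infinite.}
This is clear for $\Sigma_\omega$. By \eqref{E:Eta}, $\Lt_\omega(X;\cdot)$ and
$\Lx_\omega(X;\cdot)$ are a.s.\ infinite on a countable dense subset of $O^c$,
hence on $O^c$ by upper semicontinuity. It remains to show that
$\Theta_\omega(z_0)<\infty$ implies $z_0\in O$. We use a variant of the argument
of Garsia, Rodemich and Rumsey \cite{GRR}.

For some neighborhood $U$ of $z_0$, the set $E=\{\tau\in\cP(U):\fa(\tau)>1\}$ has
finite measure. Let $(z,z')\in\cP$ be near $z_0$, and $r=\|z-z'\|$. Choose
independent uniform points $w_k\in U(z,2^{-k}r)$ for $k\ge0$ and
$w_k\in U(z',2^kr)$ for $k<0$. Then $\|w_k-w_{k+1}\|\le5\cdot2^{-|k|}r$, and the
pair $(w_k,w_{k+1})$ has density at most $C(2^{-|k|}r)^{-6}$. The sum over $k$ of
these densities at $(w,w')$ is thus at most $C\|w-w'\|^{-6}$. So the probability
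that some pair lies in $E$ is at most $C\lambda(E\cap\{r_\tau\le5r\})$, which is
less than $1$ for small $r$. Take a realization in which all the pairs lie in
$\cP\setminus E$. Since $X$ is continuous in $L^2(\Omega)$ at $z$ and $z'$,
\[
\sqrt{V(z,z')}\le\sum_{k\in\Z}\omega(5\cdot2^{-|k|}r)\le C\omega(r).
\]
Thus $\fa$ is bounded near $z_0$, and so is $\fb$ by \eqref{E:Eta}.

\medskip\noindent\textbf{Step 3: localization.}
It is now enough to treat the points of a fixed open ball $U$ with
$\overline U\subset O$. Replace $\sigma$ by $\sigma1_U$. By Lemma \ref{L:Conv}(1),
this does not change $L_\omega$, $\Lt_\omega$ or $\Lx_\omega$ on $U$, and it
changes $\fa$ by $O(r_\tau^\kappa)$ near points of $U$. By Lemma
\ref{L:Compare}(3), $\Theta_\omega$ is unchanged on $U$, and clearly so is
$\Sigma_\omega$. By compactness, $\fb$ is now bounded on all of $\cB$, and $m$ is
finite.

A ball of radius $r\le\frac12$ is covered by the at most nine boxes of size in
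$[r,2r[$ that meet it. So $\theta(z,r)/\omega(r)$ is at most $C$ times the maximum
of $\fb$ over these boxes. It follows that, for some $M$,
\begin{equation}\label{E:Theta}
\theta(z,r)\le M\omega(r)\qquad\text{for all }z\in\R^2,\ r>0 .
\end{equation}
By the definition of a gauge,
\begin{equation}\label{E:Gauge}
(1\wedge2^{-j})\,\omega(2^jr)\le2^{-\kappa|j|}\omega(r),\qquad j\in\Z .
\end{equation}
Insert these bounds in \eqref{E:Vsum}. We see first that $\fa$ is bounded. Next,
the boxes that control the $j$th term satisfy $D(\tau,B)\le C2^{|j|}$. Using them
when $C2^{|j|}\le R$, and \eqref{E:Theta} otherwise, we obtain for
$R_0\le R\le r_\tau^{-1/2}$
\[
\fa(\tau)\le C_\kappa\sup\{\fb(B):D(\tau,B)\le R\}+CMR^{-\kappa}.
\]
By Lemma \ref{L:Compare}(2), $\Theta_\omega\le C_\kappa\Sigma_\omega$.

\medskip\noindent\textbf{Step 4: application of Proposition \ref{P:Limsup}.}
By \eqref{E:Theta} and \eqref{E:Gauge}, Lemma \ref{L:Shell}(2) applies to all
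cells. Each of $\xi_\tau$ and $\eta_B$ is the integral of a kernel against
$\sigma\W$. By \eqref{E:Kernel} and $g_{10r}\le10g_r$, this kernel is bounded by a
sum of two functions $Cg_r(z-\cdot)/\omega(r)$, whose cells $(z,r)$ are at bounded
$D$-distance from the index. Since $D$ is submultiplicative, \eqref{E:H1} holds
for both families.

To check \eqref{E:H2} for $\xi$, let $\tau=(z,z')$ have size $r\le\frac12$, and let
$\delta\le\frac14$. The pairs $\tau'\in U(z,\delta r)\times U(z',\delta r)$ form a
set of measure at least $c\delta^6$. They satisfy $D(\tau,\tau')\le6$ and, because
$\fa$ is bounded,
\[
\|\xi_\tau-\xi_{\tau'}\|_2\le C\,\frac{\omega(\delta r)}{\omega(r)}
+C\Big|\frac{\omega(r_{\tau'})}{\omega(r)}-1\Big|\le C\delta^\kappa .
\]
Proposition \ref{P:Limsup} now gives $L_\omega(X;\cdot)=\Theta_\omega$. Applied to
$(\eta_B)$, and combined with \eqref{E:Eta}, it gives
$\limsup_{B\to z_0}|\eta_B|\ge\Sigma_\omega(z_0)/100$.
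\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Gauss0}]
The first assertion is $v(\zeta_{\hat Q})\ge\hat\fb(Q)/10$, which follows from
\eqref{E:Test}. For the second, localize as in Step 3, so that
$\sigma^2\le Mt^{-1/2}$ on $\HH$. For $z\in\cZ$ and $r=\sqrt t$, direct integration
gives
\[
\theta(z,\ell)\le C\big(1\wedge\sqrt{\ell/r}\big)\qquad\text{for all }\ell>0 .
\]
So Lemma \ref{L:Shell}(2) applies to the cells of $\cZ$, with $\omega\equiv1$ and
$\kappa=\frac12$. For $w\in\HH$, we have $G((0,x)-w)=0$, so \eqref{E:Gbd} yields
$G(z-w)\le Cg_r(z-w)$. Hence \eqref{E:H1} holds for $X$ on $\cZ$ and for
$X(\zeta_{\hat Q})$ on $\cQ$. If $r,\delta\le\frac12$, the ball $U(z,\delta r)$ has
$\lambda$-measure at least $c\delta^3$. Its points $z'$ satisfy $D(z,z')\le6$ and,
by \eqref{E:Vsum}, $V(z,z')\le C\delta$. This is \eqref{E:H2}. It remains to apply
Proposition \ref{P:Limsup} to the two families.
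\end{proof}

\subsection{Proof of Proposition \ref{P:Data}}\label{SS:Data}

Fix $z_0=(0,x_0)$. In each part, $r$ is the size of an index near $z_0$, and
$R_0\le R\le r^{-1/2}$ with $R_0$ large. A star denotes the supremum over the
indices at $D$-distance at most $R$, as in \eqref{E:Prec}. Note that
$4R^{2/3}\le R$ and $r^{1-\alpha}\le R^{-2(1-\alpha)}$.

\medskip\noindent\textbf{The relation $\fs\preceq\fd$.}
Let $z=(t,x)$ and $r=\sqrt t$. The open interval between $x$ and a nearby point
$y$ is the disjoint union of its maximal dyadic subintervals $Q_i$, and there are
at most two of each length. Since $F$ is continuous,
\begin{equation}\label{E:Dyadic}
|F(y)-F(x)|\le\sum_i\fd(Q_i)\,|Q_i|^\alpha .
\end{equation}
As $\fd$ is bounded near $z_0$, this is at most $C|y-x|^\alpha$ when $|y-x|$ is
less than a fixed $\delta_0$. If $|y-x|\le R^{1/3}r$, the intervals with
$|Q_i|\ge R^{-1/3}r$ satisfy $D(z,Q_i)\le4R^{2/3}$. In that range, therefore,
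\[
|F(y)-F(x)|\le C\fd^*|y-x|^\alpha+C(R^{-1/3}r)^\alpha .
\]
Now $J(z)=\int\partial_xG(t,x-y)(F(y)-F(x))\,\ud y$. The region
$R^{1/3}r<|y-x|<\delta_0$ contributes at most $Cr^{\alpha-1}R^{-1}$, by Gaussian
decay. The region $|y-x|\ge\delta_0$ contributes $O(1)$, because $\mu\in\cD_H$.
Hence
\[
|J(z)|\le Cr^{\alpha-1}(\fd^*+R^{-\alpha/3})+C .
\]
Since $|\sigma|\le C(1+|J|)$, we get $\fs\preceq\fd$. In particular, $\fs$ is
bounded near $z_0$.

\medskip\noindent\textbf{The relation $\fb\preceq\fs$.}
Let $r=r_B$. We may assume that $t_B\ge0$, so that
$m(B)=\int_B\fs(w)^2s^{\alpha-1}\ud w$. The points $w\in B$ with
$R^{-1/3}r\le\sqrt s\le R^{1/3}r$ satisfy $D(B,w)\le4R^{2/3}$. Treating these
points, those with smaller $s$ and those with larger $s$ in turn, we find
\[
m(B)\le\frac{(\fs^*)^2r^{1+2\alpha}}{\alpha}+Cr\,(R^{-1/3}r)^{2\alpha}+Cr^3(R^{1/3}r)^{2\alpha-2}.
\]
It remains to divide by $r^{1+2\alpha}=r^2\omega(r)^2$ and take square roots.

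\medskip\noindent\textbf{The relation $v\preceq\fs$ for $\beta=0$.}
Here $v(z)^2=\int\fs^2\,\ud\nu_z$, where $\nu_z(\ud w)=G(z-w)^2s^{-1/2}1_\HH(w)\ud w$.
This measure has mass $\sqrt\pi/2$. After normalization, $s/t$ has the arcsine
law and, given $s$, $y-x$ is centered Gaussian with variance $(t-s)/2$. The points
with $R^{-2/3}t\le s<t$ and $|y-x|\le R^{1/3}r$ satisfy $D(z,w)\le4R^{2/3}$, and
the remaining points have $\nu_z$-measure at most $CR^{-1/3}$. By Lemma
\ref{L:Conv}(1), the complement of a neighborhood of $z_0$ on which $\fs$ is
bounded contributes $O(r^2)$. So $v(z)^2\le(\fs^*)^2+CR^{-1/3}$. This proves (1).

\medskip\noindent\textbf{The relation $\fd\preceq\hat\fb$.}
By \eqref{E:LG}, $J^2\le C(1+\sigma^2)$. The rectangle
$K=[t/2,t]\times[x-\sqrt t,x+\sqrt t]$ is covered by at most three boxes
$\hat Q'$ that meet it, with $\sqrt t<|Q'|\le2\sqrt t$. The interior estimates for
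the heat equation \cite[Section 2.3.3]{Evans} give
\begin{equation}\label{E:Interior}
|J(t,x)|+\sqrt t\,|\partial_xJ(t,x)|\le Ct^{-3/4}\|J\|_{L^2(K)}
\le C+Ct^{(\alpha-1)/2}\max_{Q'}\hat\fb(Q').
\end{equation}
Let $H(t,\cdot)=G(t,\cdot)*F$. Then $\partial_xH=J$, and
$\partial_tH=\frac12\partial_xJ=O(t^{\alpha/2-1})$ near $z_0$. So $H(t,\cdot)$
converges uniformly near $x_0$ as $t\downarrow0$, and the limit is a continuous
version of $F$. For $Q=[y,y+r[$, we then have
\[
\mu(Q)=\int_QJ(r^2,x)\,\ud x-\frac12\int_0^{r^2}\big(\partial_xJ(s,y+r)-\partial_xJ(s,y)\big)\,\ud s .
\]
Use \eqref{E:Interior} in both terms. For times between $r^2/R$ and $r^2$, the
intervals $Q'$ satisfy $D(Q,Q')\le C\sqrt R\le R$. For smaller times, use the
boundedness of $\hat\fb$. This gives
\[
|\mu(Q)|\le Cr+C\,\hat\fb^*r^\alpha+C(r/\sqrt R)^\alpha ,
\]
which proves (2). \qed

\subsection{The class of initial conditions}\label{SS:Exist}

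\begin{proof}[Proof of Theorem \ref{T:Exist}]
(1) As in \cite{CD15}, the identity $G(t,x)^2=(4\pi t)^{-1/2}G(t/2,x)$ and the
Beta integral give
\begin{equation}\label{E:Powers}
(G^2)^{\star n}(t,x)=\frac{\sqrt\pi\,(t/4)^{(n-1)/2}}{\Gamma(n/2)}\,G(t,x)^2 .
\end{equation}
Suppose that $\sigma$ satisfies \eqref{E:Adm}. It is continuous on $\HH$, hence
admissible. Put $I_0=0$ and $I_{n+1}=G\star(\rho(J+I_n)\W)$. These fields are
admissible by Lemma \ref{L:Conv}. By \eqref{E:BDG} below and \eqref{E:Powers}, for
$t\le T$,
\[
\|I_n-I_{n-1}\|_p^2\le C_p^n\,(G^2)^{\star n}\star\sigma^2\le\frac{C_{p,T}^n}{\Gamma(n/2)}\,v^2 .
\]
So at each point, $I_n$ converges a.s.\ and in $L^p(\Omega)$. The limit $I$
satisfies \eqref{E:Mom}. It is admissible because $v=\|I_1\|_2$, and $J+I$ is a
solution.

If $u$ and $\tilde u$ are solutions, then
$\|u-\tilde u\|_2^2\le C^n(G^2)^{\star n}\star(\|\rho(u)\|_2^2+\|\rho(\tilde u)\|_2^2)$,
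which tends to $0$ by \eqref{E:Powers}. Finally, for any solution,
$\sigma^2\le2\|\rho(u)\|_2^2+C\,G^2\star\|\rho(u)\|_2^2$. So $v$ is finite
everywhere, by \eqref{E:Powers} with $n=2$. The finiteness of $v(T+1/a,0)$ gives
\eqref{E:Adm}.

(2) Let $H$ solve the heat equation on $\HH$, with $\partial_xH=J$. Suppose that
$H$, $J$ and $\partial_xJ$ are $O(e^{ax^2})$ for each $a>0$, locally uniformly in
$t>0$. Then $E_a(t)=\int H(t,x)^2e^{-ax^2}\ud x$ satisfies
\begin{equation}\label{E:Energy}
E_a'(t)=\int_\R\big(-J^2+2axHJ\big)e^{-ax^2}\ud x .
\end{equation}

If $F'\in\cD_H$, take $H(t,\cdot)=G(t,\cdot)*F$. Since $H^2\le G*F^2$, every $E_a$
is bounded on $]0,T]$. Integrating \eqref{E:Energy} and using
$2a|xHJ|\le\frac12J^2+2a^2x^2H^2$, we see that $J$ satisfies \eqref{E:Adm}.

Conversely, suppose that $J$ satisfies \eqref{E:Adm}, and take
\[
H(t,x)=\int_0^xJ(t,y)\,\ud y+\frac12\int_1^t\partial_xJ(s,0)\,\ud s .
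\]
The required growth bounds follow from the interior estimates. By
\eqref{E:Energy}, $|E_a'|\le E_a+\int(1+a^2x^2)J^2e^{-ax^2}\ud x$, so $E_a$ is
bounded on $]0,1]$ by Gronwall's lemma. By a diagonal argument, there are
$t_k\downarrow0$ and $F$ such that $H(t_k,\cdot)\to F$ weakly in
$L^2(e^{-ax^2}\ud x)$ for all $a>0$. Tychonoff's uniqueness theorem gives
$H(t,\cdot)=G(t-t_k,\cdot)*H(t_k,\cdot)$. In the limit, $H(t,\cdot)=G(t,\cdot)*F$.

The last assertion follows because $|\sigma|\le C(1+|J|)$ and, under \eqref{E:LG},
$|J|\le C(1+|\sigma|)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:Conv}]
For a deterministic kernel $k$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{E:BDG}
\Big\|\int k\,h\,\ud W\Big\|_p^2\le C_p\int k(w)^2\|h(w)\|_p^2\,\ud w .
\end{equation}
Let $z$ and $z'$ range over a compact subset of $U$. There are $a,T>0$ such that,
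for $w\in\HH\setminus U$,
\[
G(z-w)\le Ce^{-ay^2}1_{\{s\le T\}},\qquad
|G(z-w)-G(z'-w)|\le C\|z-z'\|\,e^{-ay^2}1_{\{s\le T\}} .
\]
With \eqref{E:Adm}, this gives the moment bound in (1). By Kolmogorov's theorem
\cite[Theorem 1.4.1]{Kunita}, $Y$ is then locally H\"older continuous on $U$ of
every order less than $1$ for the parabolic metric. As
$\omega(r)\ge\omega(1)r^{1-\kappa}$ for $r\le1$, (1) follows.

In the situation of (2), split $h=h1_U+h1_{U^c}$ and use \eqref{E:Vario} for the
first part. On compact subsets of $U$, $\|Y\|_p$ is bounded and
$\|Y(z)-Y(z')\|_p\le C\|z-z'\|^{1/2}$. This proves (2), and also continuity and
local boundedness of the moments on $\HH$. The field $Y$ satisfies \eqref{E:Adm}
by \eqref{E:BDG} and the bound
$\int_s^T\!\int e^{-ax^2}G(z-w)^2\ud x\,\ud t\le\sqrt T\,e^{-ay^2/(1+aT)}$.

For (3), suppose first that $|h|\le1$. Then $Y$ is continuous on $\R^2$. By
\eqref{E:Vario}, $Y(z)-Y(z')$ is the terminal value of a continuous martingale
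whose quadratic variation is at most $\|z-z'\|$. Hence
\[
P\big(|Y(z)-Y(z')|>3\sqrt{k\|z-z'\|}\big)\le2e^{-9k/2}.
\]
A bounded set contains $O(8^k)$ pairs of points of $4^{-k}\Z\times2^{-k}\Z$ at
distance at most $5\cdot2^{-k}$. So a.s., for large $k$, all their increments are
at most $3\sqrt{5k2^{-k}}$. If $2^{-k-1}<\|z-z'\|\le2^{-k}$, join $z$ to $z'$
through the corners of the boxes of sizes $2^{-j}$, $j\ge k$, that contain them.
Summing the increments shows that $L_{\omega_*}(Y;\cdot)\le C_*$ everywhere.

In general, let $U$ be a ball from a countable base, let $M>0$ be rational, and
write
\[
h=h1_U1_{\{|h|\le M\}}+h1_U1_{\{|h|>M\}}+h1_{U^c}.
\]
On the event that $|h|\le M$ a.e.\ on $U$, the stochastic convolution of the second
term vanishes a.s., since its quadratic variation does. By the bounded case and
(1), $L_{\omega_*}(Y;\cdot)\le C_*M$ on $U$, a.s.\ on this event. There are
countably many pairs $(U,M)$, so (3) follows.
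\end{proof}

\begin{lemma}\label{L:Shell}
Let $m$ be an absolutely continuous measure on $\R^2$.
\begin{enumerate}[(1)]
\item For all $z$ and $r$,
$\|g_r(z-\cdot)\|_{L^2(m)}\le4\sum_{j\in\Z}(1\wedge2^{-j})\,\theta(z,2^jr)$.
\item Let $\omega$ be positive and nondecreasing, and let $0<\kappa\le1$. Suppose
that the cell $\tau=(z,r)$ satisfies
\[
\theta(z,\ell)\le M\omega(\ell)\quad(\ell>0),\qquad
(1\wedge2^{-j})\,\theta(z,2^jr)\le M2^{-\kappa|j|}\omega(r)\quad(j\in\Z),
\]
and that the same holds for $\tau'=(z',r')$. Then
\[
\int\frac{g_r(z-w)}{\omega(r)}\,\frac{g_{r'}(z'-w)}{\omega(r')}\,m(\ud w)
\le C_\kappa M^2D(\tau,\tau')^{-\kappa/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the shell $2^{j-1}r<\|w-z\|\le2^jr$, we have
$g_r(z-w)\le4(1\wedge2^{-j})/(2^jr)$. Summing over the shells gives (1).

For (2), denote the two factors by $f$ and $f'$, and assume that $r'\le r$. For
$R\ge2$, let $E=\{w:r/R\le\|w-z\|\le Rr\}$, and define $E'$ likewise from $\tau'$.
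The same shell estimate shows that, in $L^2(m)$, the functions $f$ and $f'$ have
norm at most $CM$, while $f1_{E^c}$ and $f'1_{(E')^c}$ have norm at most
$CMR^{-\kappa}$. Hence
\[
\int ff'\,\ud m\le CM^2R^{-\kappa}+CM\,\|f1_{E\cap E'}\|_{L^2(m)} .
\]
Suppose that $D(\tau,\tau')>4R^4$. Then either $\|z-z'\|>2Rr$ or $r'\le r/R^3$. In
the first case, $E\cap E'$ is empty. In the second, $f\le R/(r\omega(r))$ on $E$
and $m(E')^{1/2}\le MRr'\omega(Rr')\le MRr'\omega(r)$, so the last norm is at most
$MR^2r'/r\le M/R$. To conclude, take $R=\frac12D(\tau,\tau')^{1/4}$ if this is at
least $2$, and use the Cauchy--Schwarz inequality otherwise.
\end{proof}

\end{document}
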